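# Systolic pants decompositions: a linear kissing bound and the $e^{\sqrt R}$ growth threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aougab, Gaster and Miller proved that $\mathrm{Kiss}(S)\le Cg(\ell e^{\ell/2})^{d/(d+1)}$ for a hyperbolic surface of genus $g$ and systole $\ell$ with a systolic pants decomposition whose dual graph has polynomial growth of degree $d$ at a certain radius. Under the same hypothesis we prove the optimal bound $\mathrm{Kiss}(S)\le Cg$. The linear bound also holds if the dual graph excludes a fixed minor, or if its balls about a single vertex grow no faster than $e^{c\sqrt R}$. The last condition is sharp up to the value of $c$: growth $e^{C\sqrt R}$ allows $g^{4/3-\varepsilon}$ systoles. We also construct systolic pants decompositions with $\ell\ge\frac43\log g-C$, improving Petri's constant $\frac47$.

## 1. Introduction

Let $S$ be a closed oriented hyperbolic surface of genus $g$, and let $\ell=\mathrm{sys}(S)$ be the length of its shortest closed geodesics, the *systoles*. Their number is $\mathrm{Kiss}(S)$. A pants decomposition is *systolic* if all its curves are systoles. We write $G$ for its dual cubic graph and $B_R(v)$ for the set of vertices within distance $R$ of $v$. Unless a dependence is indicated, $c$ and $C$ are positive absolute constants that may change from line to line.

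### Previous results

Parlier [Pa, Theorem 1.3] proved that $\mathrm{Kiss}(S)\le Cge^{\ell/2}/\ell$. For small $\ell$ the collar lemma gives $\mathrm{Kiss}(S)\le 3g-3$. Hence every closed surface satisfies

$$\mathrm{Kiss}(S)\le Cg\,\frac{e^{\ell/2}}{\ell+2},\tag{1}$$

and the right side increases with $\ell$. In particular $\mathrm{Kiss}(S)\le Cg^2/\log g$. The recent preprint [X] announces the bound $Cg^{5/3}/\log g$; we have not verified it and do not use it. Schmutz Schaller [Sc] constructed surfaces with at least $g^{4/3-\varepsilon}$ systoles and conjectured that the exponent $4/3$ is optimal.

The main theorem of Aougab, Gaster and Miller [AGM] concerns surfaces with a systolic pants decomposition. It states that if every vertex of $G$ satisfies

$$|B_R(v)|\le AR^d\qquad\text{at }R=(\ell e^{\ell/2})^{1/(d+1)},\tag{2}$$

then

$$\mathrm{Kiss}(S)\le C_{A,d}\;g\,(\ell e^{\ell/2})^{d/(d+1)}.$$

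They obtain a linear bound for subquadratic growth, at all scales or at radius $\ell e^{\ell/4}$, by bounding $\ell$ and applying (1) [AGM, §5].

Petri [Pe] constructed systolic pants decompositions with $\ell\ge\frac47\log g-C$. Cai's recent construction [Ca] reaches $(1-o(1))\log g$ by gluing pants, but its cuffs are not systoles.

### New results

**Theorem 1.** *There is an absolute constant $c_1>0$ with the following property. Let $S$ have a systolic pants decomposition with dual graph $G$, and suppose that one of the following holds.*

1. *Some vertex satisfies (2).*
2. *Some vertex satisfies $|B_R(v)|\le f(R)$ for all $R\ge1$, where $\liminf_{R\to\infty}R^{-1/2}\log f(R)<c_1$.*
3. *$G$ has no $K_t$ minor.*

*Then $\ell\le C'$ and*
$$3g-3\le \mathrm{Kiss}(S)\le C'g,$$
*where $C'$ depends only on $(A,d)$, on $f$, or on $t$, respectively.*

Case 1 removes the factor $(\ell e^{\ell/2})^{d/(d+1)}$ from the theorem of [AGM], for every $d$. It also shows that no family with $\ell\to\infty$ satisfies (2). Section 3 contains extensions to multicurves and to decompositions that are not systolic.

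The next theorem is a quantitative version, which also applies when $\ell$ is unbounded.

**Theorem 2.** *Let $S$ have a systolic pants decomposition, and let $V=|B_R(v)|$ for any one vertex $v$ and any one radius $R\ge1$.*

* *(a) If $\log V\le c_1\sqrt R$, then $\ell\le3\log V+C$ and $\mathrm{Kiss}(S)\le CgV^{3/2}$.*
* *(b) If $\log V\le c_1\sqrt{R/\log 3R}$, then $\ell\le2\log V+C$ and $\mathrm{Kiss}(S)\le CgV/\log V$.*

Some hypothesis on $G$ is necessary. In fact, surfaces with systolic pants decompositions attain the best known exponents for both the systole and the kissing number.

**Theorem 3.** *There is a sequence of closed surfaces with systolic pants decompositions such that $g\to\infty$,*
$$\ell\ge\tfrac43\log g-C\qquad\text{and}\qquad \mathrm{Kiss}(S)\ge g\,e^{(1/4-o(1))\ell}\ge g^{4/3-o(1)}.$$

Finally, case 2 of Theorem 1 is sharp up to the value of $c_1$.

**Theorem 4.** *For every $\varepsilon>0$ there are $C_\varepsilon$ and a sequence of closed surfaces with systolic pants decompositions such that $g\to\infty$, $\mathrm{Kiss}(S)\ge g^{4/3-\varepsilon}$, and each dual graph has a vertex $v$ with*
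$$|B_R(v)|\le e^{C_\varepsilon\sqrt R}\qquad\text{for all }R\ge1 .$$

This sharpness concerns growth about one vertex, which is the hypothesis of Theorem 1. We do not determine the threshold when a bound is imposed at all vertices and all radii simultaneously.

The upper bounds follow the strategy of [AGM, §5] in bounding $\ell$ first. The new ingredient is an isoperimetric inequality for $G$: a set of $n\le ce^{\ell/4}$ vertices has at least $cn/\log 2n$ boundary edges.

## 2. A systolic inequality for surfaces with boundary

From now on, surfaces are compact, oriented and hyperbolic, with geodesic boundary that may be empty. Boundary components count as closed geodesics in the definition of $\mathrm{sys}$.

We use the following theorem of Bollobás and Szemerédi [BoS]: *a connected graph with $e$ edges and first Betti number $\beta\ge2$ contains a cycle with at most $C(e/\beta)\log\beta$ edges.*

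**Proposition 5.** *There is an absolute constant $C_0\ge3$ such that every surface $Y$, with $n=|\chi(Y)|$ and total boundary length $L$, satisfies*
$$\mathrm{sys}(Y)\le\Big(2+C_0\frac Ln\Big)\log(C_0n).$$

The orbit count in Case 1 below is a standard argument going back to Katok (see [KS]). The passage to a graph in Case 2 follows an idea of [BPS].

*Proof.* Passing to a component that minimizes $L/n$, we may assume that $Y$ is connected. Taking $C_0$ large, we may assume that $\ell:=\mathrm{sys}(Y)\ge10$. Write $Y=\Gamma\backslash\widetilde Y$ with $\widetilde Y\subset\mathbb H^2$ convex. Every open ball of radius $\ell/2$ in $\mathbb H^2$ injects into $\Gamma\backslash\mathbb H^2$.

Let $\mathcal N\subset Y$ be a maximal set of points at mutual distance at least $1$, and put $m=|\mathcal N|$. Every point of $Y$ is at distance less than $1$ from $\mathcal N$. The open discs of radius $\frac12$ about $\mathcal N$ in $\Gamma\backslash\mathbb H^2$ are embedded and disjoint. They lie in the $\frac12$-neighbourhood of $Y$, which has area $2\pi n+L\sinh\frac12$. Since $\cosh\frac12-1>\frac18$, we get
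$$m\le8(n+L).$$

**Case 1: $L\le n$.** Let $\widetilde{\mathcal N}\subset\widetilde Y$ be the preimage of $\mathcal N$, fix $o\in\widetilde{\mathcal N}$, and put $r=\ell/2-2$.

Suppose that $\operatorname{dist}(o,\gamma o)\le kr$ for an integer $k\ge1$. Divide the segment $[o,\gamma o]\subset\widetilde Y$ into $k$ equal parts, and move each interior division point by less than $1$ into $\widetilde{\mathcal N}$. Consecutive points are then at distance less than $\ell/2$, so each point has at most $m$ possible successors. Therefore
$$\#\{\gamma\in\Gamma:\operatorname{dist}(o,\gamma o)\le kr\}\le m^k.$$
For $\sigma>(\log m)/r$, it follows that the series
$$\varphi(x)=\sum_{\gamma\in\Gamma}\big(\cosh\operatorname{dist}(x,\gamma o)\big)^{-\sigma}$$
converges locally uniformly, together with its first two derivatives. It defines a positive function on $Y$.

The radial function $h=(\cosh\rho)^{-\sigma}$ satisfies $|\nabla h|\le\sigma h$ and
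$$\Delta h=h''+\coth\rho\;h'=(\sigma^2\tanh^2\rho-\sigma\operatorname{sech}^2\rho-\sigma)\,h\le\sigma(\sigma-1)h .$$
Hence $|\nabla\log\varphi|\le\sigma$ and $\Delta\log\varphi\le\Delta\varphi/\varphi\le\sigma(\sigma-1)$. The divergence theorem gives
$$-\sigma L\le\int_Y\Delta\log\varphi\le2\pi n\,\sigma(\sigma-1),$$
so $\sigma\ge1-L/(2\pi n)$. Let $\sigma$ decrease to $(\log m)/r$. Using $L\le n$ and $m\le16n$, we obtain
$$\frac\ell2-2\le\frac{\log m}{1-L/(2\pi n)}\le\Big(1+\frac Ln\Big)\log(16n).$$
This proves the proposition in Case 1.

**Case 2: $L>n$.** Form a graph $H$ with vertex set $\mathcal N$ by joining points at distance at most $3$. Map it to $Y$ by shortest geodesics.

Any loop in $Y$ can be cut into arcs of length at most $1$, and the endpoints of these arcs can be moved by less than $1$ into $\mathcal N$. This gives a closed walk in $H$. The walk is homotopic to the loop, because loops of length at most $6$ are contractible. The same procedure applied to paths shows that $H$ is connected. Thus $H_1(H;\mathbb F_2)$ surjects onto $H_1(Y;\mathbb F_2)$, which has dimension $n+1$ because $\partial Y\neq\emptyset$.

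Add $n+1$ suitable edges to a spanning tree of $H$ to obtain a subgraph $H'$ for which $H_1(H';\mathbb F_2)\to H_1(Y;\mathbb F_2)$ is an isomorphism. It has $m+n\le17L$ edges, and each of its cycles is noncontractible in $Y$. The Bollobás–Szemerédi theorem gives $\ell\le C(L/n)\log(n+1)$. ∎

## 3. The upper bounds

We work in slightly greater generality. Let $S$ be closed with systole $\ell$. Let $\mathcal C$ be a family of disjoint simple closed geodesics, each of length at most $\Lambda\ell$, where $\Lambda\ge1$. The dual graph has a vertex for each component of $S\setminus\mathcal C$ and an edge for each curve.

For a set $F$ of vertices, let $\xi(F)$ be the sum of $|\chi|$ over the corresponding components. Let $\partial F$ be the set of edges with exactly one end in $F$. For a systolic pants decomposition we have $\Lambda=1$ and $\xi(F)=|F|$.

**Proposition 6.** *Every nonempty set $F$ of vertices satisfies*
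$$\frac{|\partial F|}{\xi(F)}\ge\frac1{C_0\Lambda}\left(\frac1{\log(C_0\xi(F))}-\frac2\ell\right).\tag{3}$$
*Put $c_0=1/(3C_0)$. For every vertex $v$ and every $R\ge1$, the number $u=\log\big(C_0\xi(B_R(v))\big)$ satisfies*
$$1-\Big(\frac{2u}\ell\Big)^2\le\exp\Big(-\frac{c_0R}{\Lambda\ell^2}\Big).\tag{4}$$

*Proof.* Glue the pieces in $F$ along all curves that have both sides in $F$. The resulting surface has $|\chi|=\xi(F)$, boundary length at most $\Lambda\ell|\partial F|$, and systole at least $\ell$. Proposition 5 applied to this surface gives (3).

For (4) we may assume $2u<\ell$. For integers $0\le j\le R$ put
$$u_j=\log\big(C_0\xi(B_j(v))\big)\ge1,\qquad w_j=2u_j/\ell<1 .$$
A piece with $|\chi|=k$ has at most $k+2\le3k$ boundary components. Therefore
$$\xi(B_{j+1}(v))\ge\xi(B_j(v))+\tfrac13|\partial B_j(v)|.$$
By (3), and since $\log(1+x)\ge x/2$ on $[0,1]$, for $j+1\le R$ we have
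$$u_{j+1}-u_j\ge\frac{1-w_j}{6C_0\Lambda u_j}.$$
It follows that
$$u_{j+1}^2-u_j^2\ge\frac{1-w_j}{3C_0\Lambda}\ge\frac{1-w_j^2}{6C_0\Lambda}.$$
Multiplying by $4/\ell^2$ gives
$$1-w_{j+1}^2\le(1-w_j^2)\Big(1-\frac{2c_0}{\Lambda\ell^2}\Big)\le(1-w_j^2)\exp\Big(-\frac{2c_0}{\Lambda\ell^2}\Big).$$
Iterating this $\lfloor R\rfloor\ge R/2$ times proves (4). ∎

Since $1-w\le1-w^2$ for $w\in[0,1]$, inequality (4) implies
$$\ell-2u\le\ell\exp\Big(-\frac{c_0R}{\Lambda\ell^2}\Big).\tag{5}$$
In particular, if $\ell\ge2$, then every vertex satisfies
$$\xi(B_R(v))\ge c\,e^{\ell/2}\qquad\text{whenever }R\ge c_0^{-1}\Lambda\ell^2\log\ell.\tag{6}$$

**Proof of Theorem 2.** Since $V\ge2$, we have $u=\log(C_0V)\le C\log V$.

(a) If $c_1$ is small enough, then $c_0R\ge8u^2$. Put $w=2u/\ell$. Then (4) gives
$$1-w^2\le e^{-2w^2}\le\frac1{1+2w^2},$$
which forces $w^2\ge\frac12$. Hence $\ell\le2\sqrt2\,u\le3u$.

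(b) Part (a) applies and gives $\ell\le3u\le Cc_1\sqrt{R/\log3R}$. If $c_1$ is small enough, then $\ell\le R$ and $c_0R/\ell^2\ge\log3R$. Now (5) gives $\ell\le2u+1$.

In both cases the bound on $\mathrm{Kiss}(S)$ follows from (1). ∎

**Proof of Theorem 1.** The pants curves give the lower bound. By (1), it remains only to bound $\ell$.

*Case 1.* If $\ell$ is large in terms of $d$, the radius $R=(\ell e^{\ell/2})^{1/(d+1)}$ is in the range of (6). Then
$$c\,e^{\ell/2}\le AR^d=\frac{A\ell e^{\ell/2}}R .$$
So $(\ell e^{\ell/2})^{1/(d+1)}\le CA\ell$, which bounds $\ell$ in terms of $A$ and $d$.

*Case 2.* Choose $R\ge1$, depending only on $f$, such that $\log f(R)\le c_1\sqrt R$. Theorem 2(a) gives $\ell\le3\log f(R)+C$.

*Case 3.* By Alon, Seymour and Thomas [AST], an $m$-vertex graph with no $K_t$ minor has a set of at most $t^{3/2}\sqrt m$ vertices whose removal leaves components with at most $2m/3$ vertices.

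Fix $r\ge2$ and start from $G$. As long as some component has $m>r$ vertices, delete the edges meeting such a separator of that component. There are at most $3t^{3/2}\sqrt m$ of them, so we pay for them by charging $3t^{3/2}/\sqrt m$ to each vertex of the component. Component sizes decrease geometrically, so each vertex is charged at most $Ct^{3/2}/\sqrt r$ in total.

Some final component $F$ therefore satisfies $|F|\le r$ and $|\partial F|/|F|\le Ct^{3/2}/\sqrt r$. By (3),
$$\frac1{\log(C_0r)}-\frac2\ell\le\frac{Ct^{3/2}}{\sqrt r}.$$
Choose $r=r(t)$ so that the right side is at most $1/(2\log(C_0r))$. Then $\ell\le4\log(C_0r)$. ∎

In Case 1 the pants curves need not be systoles for the upper bound. It is enough that their lengths are at most $e^{\eta\ell}$ for a fixed $0<\eta<1/(2d+2)$, because (6) with $\Lambda=e^{\eta\ell}$ still applies for large $\ell$.

The dependence on $\ell$ also disappears from [AGM, Theorem 2], which gives the bound $CgT^{1/(d+1)}(\ell e^{\ell/2})^{d/(d+1)}$ in the following setting.

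**Corollary 7.** *Suppose that a multicurve of systoles cuts $S$ into pieces with $|\chi|\le T$. Suppose also that some vertex of its dual graph has $|B_R(v)|\le AR^d$ at $R=(\ell e^{\ell/2}/T)^{1/(d+1)}$. Then*
$$\mathrm{Kiss}(S)\le C_{A,d}\;g\,T(\log2T)^{2d+1}.$$

*Proof.* By (1) we may assume $\ell\ge2$. Either $R<c_0^{-1}\ell^2\log\ell$, or (6) gives $ce^{\ell/2}\le ATR^d=A\ell e^{\ell/2}/R$. In both cases $R\le C_A\ell^2\log\ell$, so
$$\ell e^{\ell/2}=TR^{d+1}\le C_{A,d}\,T\ell^{2d+3}.$$
Thus $\ell\le C_{A,d}\log2T$ and $e^{\ell/2}/\ell\le C_{A,d}T\ell^{2d+1}$. Apply (1). ∎

## 4. Congruence covers with systolic pants decompositions

This section proves Theorem 3. The trace estimate is that of Buser and Sarnak [BuS], and counting systoles by class numbers goes back to Schmutz Schaller [Sc]. The new point is the choice of level: if it is the trace of a suitable simple closed geodesic, the preimage of that geodesic is a systolic pants decomposition.

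Let $\mathcal O$ be a maximal order in the quaternion division algebra over $\mathbb Q$ of discriminant $6$. Write $\operatorname{tr}$ and $\operatorname{nr}$ for the reduced trace and norm. Let $\mathcal O^1$ be the group of elements of norm one, and put $\Gamma=\mathcal O^1/\{\pm1\}\subset\mathrm{PSL}_2(\mathbb R)$. We use three classical facts.

* The orbifold $\Gamma\backslash\mathbb H^2$ is a sphere with cone points of orders $2,2,3,3$ (see [El]). Its Euler characteristic is $-\frac13$.
* (Eichler; see [Vo, Ch. 30].) Let $\mathfrak o$ be an order of conductor prime to $6$ in a quadratic field $\mathbb K$. The number of $\mathcal O^\times$-conjugacy classes of optimal embeddings $\mathfrak o\to\mathcal O$ is $h(\mathfrak o)\prod_{p=2,3}\big(1-(\frac{\mathbb K}p)\big)$. If $\mathbb K$ embeds in the algebra, then $2$ and $3$ do not split in $\mathbb K$, so this number is at least $h(\mathfrak o)$.
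* (Siegel [Si], with the class number formula for orders.) A real quadratic order of discriminant $D$ satisfies $h(\mathfrak o)\operatorname{Reg}(\mathfrak o)\ge D^{1/2-o(1)}$ as $D\to\infty$.

**Step 1: the levels.** Call a simple closed curve in the complement of the cone points *balanced* if each side contains one cone point of order $2$ and one of order $3$. Both sides then have orbifold Euler characteristic $-\frac16<0$. So the curve is isotopic, in the complement of the cone points, to a simple closed geodesic.

Fix a balanced curve, represented by $\gamma_0\in\mathcal O^1$ of trace $N_0\ge3$. Put $M=6(N_0^2-4)$. Let $\tau$ be an automorphism of $\Gamma$ induced by a Dehn twist about a curve that crosses the fixed one essentially. The elements $\tau^j(\gamma_0)$ represent distinct balanced geodesics, so their traces tend to infinity in absolute value.

The automorphism $\tau$ permutes the finitely many homomorphisms $\Gamma\to(\mathcal O/M\mathcal O)^\times/\{\pm1\}$. Hence some power $\tau^a$ with $a\ge1$ fixes the reduction homomorphism. Represent $\tau^{aj}(\gamma_0)$ by an element $\gamma\in\mathcal O^1$ of trace $N\ge3$. Then $N\equiv\pm N_0\pmod M$, so
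$$N^2-4=(N_0^2-4)(1+6k)\quad\text{for some }k\in\mathbb Z.\tag{7}$$
From now on $N\to\infty$ through these values.

**Step 2: the systole and the genus.** Let $\Gamma_N\lhd\Gamma$ be the image of $\mathcal O^1\cap(1+N\mathcal O)$. Put $Q=\Gamma/\Gamma_N$ and $S_N=\Gamma_N\backslash\mathbb H^2$.

If $1+Nz\in\mathcal O^1$ with $0\ne z\in\mathcal O$, then $\operatorname{tr}z=-N\operatorname{nr}z$. Hence
$$\operatorname{tr}(1+Nz)=2-N^2\operatorname{nr}z.$$
Since $\operatorname{nr}z$ is a nonzero integer, every nontrivial element of $\Gamma_N$ has absolute trace at least $N^2-2>2$. In particular $S_N$ is a closed surface.

Every $w\in\mathcal O^1$ of trace $N$ satisfies $-w^2=1-Nw$. So $w^2$ lies in $\Gamma_N$ and has trace $N^2-2$, and therefore represents a systole of $S_N$. This applies to $w=\gamma$. Thus $\ell=\mathrm{sys}(S_N)$ satisfies $2\cosh(\ell/2)=N^2-2$, which gives
$$\ell=4\log N+o(1).$$

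The group of norm-one elements of $\mathcal O/p^i\mathcal O$ is $\mathrm{SL}_2(\mathbb Z/p^i)$ when $p\nmid6$, and then has order at most $p^{3i}$. When $p\mid6$ it has order at most $p^{3i}/(1-1/p)$, because the norm is surjective on units. So $|Q|\le3N^3$. The genus $g_N$ of $S_N$ satisfies $2g_N-2=|Q|/3$, and hence
$$g_N\le Ce^{3\ell/4}.\tag{8}$$

**Step 3: the pants decomposition.** Let $D$ be either side of the balanced geodesic $\gamma$. Its orbifold group is generated by elements $x,y$ of orders $3,2$, with $xy$ conjugate to $\gamma^{\pm1}$.

By Step 2, $\Gamma_N$ is torsion-free and contains $\gamma^2$ but not $\gamma$. So the images of $x,y,xy$ in $Q$ have orders exactly $3,2,2$, and they generate a dihedral group of order $6$.

Each component of the preimage of $D$ in $S_N$ therefore covers $D$ with degree $6$. It has Euler characteristic $-1$ and three boundary components, each covering $\gamma$ twice. It is thus a pair of pants whose cuffs are systoles. Hence the preimage of $\gamma$ is a systolic pants decomposition of $S_N$.

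**Step 4: counting systoles.** The real quadratic order $\mathbb Z[\gamma]$ has discriminant $N^2-4$. Let $\mathfrak o\supseteq\mathbb Z[\gamma]$ be the order obtained by removing all factors $2$ and $3$ from the conductor. By (7), its discriminant is at least $(N^2-4)/(N_0^2-4)$. It contains the unit $\gamma$, so its regulator is at most $\log N$. Siegel's theorem gives $h(\mathfrak o)\ge N^{1-o(1)}$.

An embedding of $\mathfrak o$ is determined by the image of $\gamma$. By Eichler's formula there are therefore at least $N^{1-o(1)}$ pairwise nonconjugate elements $w\in\mathcal O^1$ of trace $N$. Their squares are pairwise nonconjugate in $\Gamma$, since a hyperbolic element has a unique square root in $\mathrm{PSL}_2(\mathbb R)$.

The centralizer of $w^2$ in $\Gamma$ is a cyclic group $\langle w_0\rangle$ with $w=w_0^k$. Here $1\le k\le C\ell$, because the translation lengths of hyperbolic elements of $\Gamma$ are bounded below. The $\Gamma$-conjugacy class of $w^2$ thus splits into
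$$[\Gamma:\Gamma_N\langle w_0\rangle]\ge\frac{|Q|}{2k}$$
conjugacy classes of $\Gamma_N$. Each of these is an oriented systole. Therefore
$$\mathrm{Kiss}(S_N)\ge g_NN^{1-o(1)}=g_N\,e^{(1/4-o(1))\ell}.\tag{9}$$
Together with (8) and Step 3, this proves Theorem 3. ∎

## 5. Sharpness of the growth threshold

Fix $\ell>0$, and let $P$ be the pair of pants with three cuffs of length $\ell$. The main step towards Theorem 4 is the following construction.

**Proposition 8.** *There are absolute constants $k_0\ge1$ and $c,C>0$ with the following property. For every $\ell>0$ there are connected surfaces $Y_{k_0}\subset Y_{k_0+1}\subset\cdots$, glued from copies of $P$, such that:*

1. *$Y_k$ has systole $\ell$, has $b_k=3\cdot2^k$ boundary components, and consists of at most $Ck2^k$ pants.*
2. *The pants are arranged in layers $0,1,2,\dots$, where layer $0$ is a single pair of pants. Adjacent pants lie in the same layer or in consecutive layers.*
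3. *$Y_k$ is the union of layers $0,\dots,J_k$, where $J_k\ge ck^2$, and $\partial Y_k$ lies in layer $J_k$.*

As in the Erdős–Sachs method used in [Pe], we preserve the systole by gluing only along curves that are far apart. An energy estimate on an auxiliary metric graph will guarantee that such curves exist.

### 5.1. Two lemmas

**Lemma 9.**

* *(a) Suppose that $\mathrm{sys}(U)\ge\ell$ and that $\alpha\subset U$ is a simple closed geodesic of length $\ell$. A geodesic arc with both ends on $\alpha$, not contained in $\alpha$, has length at least $\ell/2$.*
* *(b) Let $U$ and $W$ be possibly disconnected surfaces with systole at least $\ell$. Take boundary components of $U$ that have length $\ell$ and are at mutual distance at least $\ell$ in $U$, and glue them to boundary components of $W$. The result has systole at least $\ell$.*

*Proof.* (a) Close the arc with a subarc of $\alpha$ of length at most $\ell/2$. The resulting loop is noncontractible, because geodesic segments in $\mathbb H^2$ are determined by their endpoints.

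(b) A closed geodesic contained in neither $U$ nor $W$ alternates between arcs in $U$ and arcs in $W$. If one of its arcs in $U$ joins distinct glued curves, we are done. Otherwise each arc in $U$ has length at least $\ell/2$ by (a), and we are done unless there is just one. In that case the single arc in $W$ also has both ends on one curve, so it too has length at least $\ell/2$. ∎

Let $\Theta$ be the metric graph with two vertices joined by three edges of length $\frac12$.

**Lemma 10.** *There is a $(1/\ell)$-Lipschitz homotopy equivalence $\pi:P\to\Theta$ that maps the three cuffs homeomorphically, at constant speed, onto the three cycles. In particular $\mathrm{sys}(P)=\ell$.*

*Proof.* Cut each of the two right-angled hexagons of $P$ along its three axes of symmetry. This gives twelve congruent Lambert quadrilaterals, each with a base of length $\ell/4$ on $\partial P$. Orthogonal projection to the base is $1$-Lipschitz. It collapses the two sides adjacent to the base and maps the opposite side homeomorphically onto the base.

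The opposite sides form a theta graph, and $P$ deformation retracts onto it along the fibres of the projections. Metrize each opposite side by its projection to the base, scaled by $1/\ell$. By symmetry, the two quadrilaterals containing that side induce the same metric. The resulting metric graph is $\Theta$. ∎

### 5.2. Models and their energy

For a boundary point $p$ of a surface, let $\bar p$ be the antipodal point on the same boundary component. A *model* $(Y,X,f)$ consists of:

* a connected surface $Y$ of systole $\ell$, glued from copies of $P$, with $b\ge1$ boundary components;
* a finite connected metric graph $X$, with distance $\delta$;
* a $(1/\ell)$-Lipschitz map $f:Y\to X$ such that $\delta(f(p),f(\bar p))=\frac12$ for all $p\in\partial Y$.

The last condition implies that each boundary component maps onto an isometrically embedded circle of length $1$. We omit $f$ from the notation when no confusion can arise.

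Let $\mu$ be arclength on $\partial Y$ divided by $\ell$, so that each boundary component has mass $1$. For $s\ge100$ define
$$\phi(x)=\int_{\partial Y}e^{-s\delta(x,y)}\,d\mu(y),\qquad E_s=\frac1b\int_{\partial Y}\phi\,d\mu .$$
The *energy* $E_s$ depends only on $X$ and $f_*\mu$, and it decreases as $s$ increases.

The triple $(P,\Theta,\pi)$ is a model with $E_s\le8/s$. Indeed, $\pi_*\mu$ is twice the length measure, and every metric sphere in $\Theta$ has at most four points.

We now describe two operations on models.

**Lemma 11 (doubling).** *If a model has $E_s\le8/s$, one can attach a copy of $P$ to each boundary component so as to obtain a model with $2b$ boundary components and energy $E_s'\le6.4/s$.*

*Proof.* Choose a point $p_\alpha$ on each boundary component $\alpha$. Glue a copy of $P$ to $\alpha$ so that the two points of its cuff lying over the vertices of $\Theta$ go to $p_\alpha$ and $\bar p_\alpha$. Lemma 9(b), applied to one curve at a time, shows that the systole is still $\ell$.

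Add to $X$ an edge $I_\alpha$ of length $\frac12$ from $p_\alpha$ to $\bar p_\alpha$. Extend $f$ using $\pi$, identifying $\Theta$ with $f(\alpha)\cup I_\alpha$. Distances between old points do not change, because $\delta(p_\alpha,\bar p_\alpha)=\frac12$. A path can leave $I_\alpha$ only through one of its endpoints, so antipodal points of the new boundary components are at distance $\frac12$. Thus we have a model. Its boundary measure pushes forward to $f_*\mu+\nu$, where $\nu$ is twice the length measure on the new edges.

Now choose the $p_\alpha$ independently and uniformly. If $t$ denotes the distance from a given endpoint of $I_\alpha$, then $\int_{I_\alpha}e^{-st}d\nu\le2/s$. Split the double integral $2bE'_s$ into four parts.

* Pairs of old points contribute $bE_s$.
* Pairs with one old and one new point contribute at most $2\cdot\frac2s\sum_\alpha(\phi(p_\alpha)+\phi(\bar p_\alpha))$. This has mean $\frac8sbE_s$.
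* Pairs on distinct new edges $I_\alpha,I_\beta$ contribute at most $\frac4{s^2}\sum e^{-s\delta(a,a')}$, where $a\in\{p_\alpha,\bar p_\alpha\}$ and $a'\in\{p_\beta,\bar p_\beta\}$. Summed over $\alpha\ne\beta$, this has mean at most $\frac{16}{s^2}bE_s$.
* Pairs on the same new edge contribute at most $4/s$ for each edge.

So some choice of the points gives
$$E_s'\le\frac12\Big(1+\frac4s\Big)^2E_s+\frac2s\le\frac{6.4}s.\qquad∎$$

Let $Z$ be the double of $P$ along one cuff. It is a four-holed sphere, and it has systole $\ell$ by Lemma 9(b).

**Lemma 12 (swapping).** *Suppose that a model has $E_s\le8/s$ and $b\ge e^{4s}$, and let $\alpha$ be a boundary component. One can attach $Z$ along $\alpha$ and one other boundary component so as to obtain a model $(Y',X',f')$ with $b$ boundary components and*
$$bE_s'\le bE_s+8E_s\int_\alpha\phi\,d\mu.\tag{10}$$
*Moreover, there is a $1$-Lipschitz map $X\to X'$ that carries $f$ to $f'|_Y$ and $f_*\mu$ to $f'_*\mu'$.*

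*Proof.* Call a boundary component $\beta$ *far* if $\delta(\alpha,\beta)\ge1$. Suppose that $m$ components are not far. Each component has $\delta$-diameter $\frac12$, so any two points on these $m$ components are at $\delta$-distance less than $4$. Hence $m^2e^{-4s}\le bE_s$, which gives $m^2\le b^2E_s\le b^2/4$. So at least half of the components are far.

*The gluing.* Take a far component $\beta$ and points $p\in\alpha$, $q\in\beta$. Doubling $\pi$ maps $Z$ onto a graph with two vertices joined by four edges $e_1,\dots,e_4$ of length $\frac12$. Label them so that the four boundary components map onto the cycles $e_1e_2$, $e_2e_3$, $e_3e_4$, $e_4e_1$.

Glue the boundary component over $e_1e_2$ to $\alpha$, and the one over $e_3e_4$ to $\beta$, so that the points over the first vertex go to $p$ and $q$. The curves $\alpha$ and $\beta$ are at distance at least $\ell$ in $Y$. By Lemma 9(b), the result $Y'$ has systole $\ell$.

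Form $X'$ from $X$ by identifying $p$ with $q$ and $\bar p$ with $\bar q$. The map $f$ extends over $Z$: send $e_1,e_2$ to the two halves of $f(\alpha)$, and $e_3,e_4$ to the two halves of $f(\beta)$. The two new boundary components together traverse each of these four halves once. So $f'_*\mu'$ is the image of $f_*\mu$.

*Distances in $X'$.* A shortest path in $X'$ lifts to a path in $X$ with at most one jump at each identified pair. Suppose it has two jumps. The part between them joins $\{p,q\}$ to $\{\bar p,\bar q\}$, so it has length at least $\frac12$. We may therefore replace the first jump and this part by half of $f(\alpha)$ or of $f(\beta)$, which leaves at most one jump. Hence
$$\delta'(x,y)=\min\Big\{\delta(x,y),\ \min_{(a,a')}\big(\delta(x,a)+\delta(a',y)\big)\Big\},\tag{11}$$
where $(a,a')$ ranges over $(p,q),(q,p),(\bar p,\bar q),(\bar q,\bar p)$.

We check the antipodal condition. On an old boundary component,
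$$\delta(x,a)+\delta(a',\bar x)\ge\delta(a,a')-\delta(x,\bar x)\ge\tfrac12 .$$
An antipodal pair on a new component maps to points $x\in f(\alpha)$ and $y\in f(\beta)$ with $\delta(x,p)=t$ and $\delta(y,q)=\frac12-t$. In (11), the pairs $(p,q)$ and $(\bar p,\bar q)$ give $\frac12$, and the remaining terms are at least $1$. So $(Y',X',f')$ is a model.

*The energy.* By (11),
$$bE_s'\le bE_s+2\phi(p)\phi(q)+2\phi(\bar p)\phi(\bar q).$$
Choose $p$ uniformly on $\alpha$ and, independently, $q$ uniformly on the union of the far components. That union has mass at least $b/2$, so $\phi(q)$ and $\phi(\bar q)$ have mean at most $2E_s$. Some choice therefore satisfies (10). ∎

**Lemma 13 (a round of swaps).** *Suppose that a model has $b\ge e^{4s}$ and $E_s\le8/s-512/s^2$. Then one can perform at most $b$ swaps after which none of the original boundary components is still on the boundary, while $E_s$ increases by at most $512/s^2$.*

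*Proof.* As long as some original boundary component remains, apply Lemma 12 to it. Let $\alpha_0,\alpha_1,\dots$ be the components chosen in this way; they are distinct. Let $E^{(i)}$ and $\phi_i$ be the energy and the function $\phi$ after $i$ swaps.

By the last assertion of Lemma 12, we may regard every $\phi_i$ as a function on the original boundary $(\partial Y,\mu)$. These functions increase with $i$, and $\int\phi_i\,d\mu=bE^{(i)}$.

If $E^{(j)}\le8/s$, the next swap is possible. Summing (10) then gives
$$bE^{(j+1)}\le bE^{(0)}+8\sum_{i\le j}E^{(i)}\int_{\alpha_i}\phi_i\,d\mu\le bE^{(0)}+8E^{(j)}\int_{\partial Y}\phi_j\,d\mu .$$
Thus
$$E^{(j+1)}\le E^{(0)}+8\big(E^{(j)}\big)^2\le E^{(0)}+\frac{512}{s^2}\le\frac8s,$$
and the induction continues. ∎

**Proof of Proposition 8.** Put $s_k=\frac14\log b_k$, and let $k_0$ be the least $k$ with $s_k\ge512$. Start from $(P,\Theta,\pi)$ and double $k_0$ times with $s=s_{k_0}$. This gives a model on a surface $Y_{k_0}$ with $b_{k_0}$ boundary components and $E_{s_{k_0}}\le7/s_{k_0}$.

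Suppose that $Y_k$ has been built, with $b_k=e^{4s_k}$ boundary components and $E_{s_k}\le7/s_k$. By Lemma 13 we can perform $\lfloor s_k/512\rfloor$ rounds of swaps while keeping $E_{s_k}\le8/s_k$. Then double once, and call the result $Y_{k+1}$. It has $b_{k+1}$ boundary components, and
$$E_{s_{k+1}}\le E_{s_k}\le\frac{6.4}{s_k}\le\frac7{s_{k+1}}.$$

Let the initial pair of pants be layer $0$, and let the pants added in each doubling or round form the next layer. Each layer covers the whole of the previous boundary. So adjacent pants lie in the same layer or in consecutive layers, and the boundary always lies in the latest layer.

Since $s_k$ is comparable to $k$, the passage from $Y_k$ to $Y_{k+1}$ adds between $ck$ and $Ck$ layers, each with at most $2b_k$ pants. Summing over $k$ gives the stated bounds. ∎

### 5.3. Proof of Theorem 4

We may assume $\varepsilon<1$. Take the surface $S_N$ of Section 4 with $N$ large, and let $\ell$ be its systole.

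*A piece with many systoles.* The seams of $P$ have length $\lambda$ with $\sinh(\lambda/2)=1/(2\sinh(\ell/4))$. So distinct pants curves of $S_N$ are at distance at least $ce^{-\ell/4}$, and each systole meets at most $C\ell e^{\ell/4}$ of them. This number is $o(g_N)$, by the area bound $\ell\le2\log(4g_N-2)$.

At least $g_N$ pants curves are nonseparating, namely those outside a spanning tree of the dual graph. By averaging, some nonseparating pants curve $\alpha$ is disjoint from at least half of the systoles.

Cut $S_N$ along $\alpha$. By Lemma 9(a), the two boundary components of the cut surface are at distance at least $\ell/2$. Glue two copies of the cut surface along one boundary component, and call the result $U$. By Lemma 9(b), $U$ has systole $\ell$. Its two boundary components are at distance at least $\ell$, and its interior contains at least $\mathrm{Kiss}(S_N)$ systoles.

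*The closed surface.* Put $k=\lfloor\varepsilon\ell\rfloor$. Glue $b_k/2$ disjoint copies of $U$ to the $b_k$ boundary components of $Y_k$. By Lemma 9(b), the resulting closed connected surface $S$ has systole $\ell$. It is glued from copies of $P$, so it has a systolic pants decomposition.

Its genus satisfies $2g-2=b_k(2g_N-2)+O(kb_k)$. By (8),
$$g\le Cb_kg_N\le Ce^{(3/4+\varepsilon)\ell}.$$
By (9), for large $N$,
$$\mathrm{Kiss}(S)\ge\tfrac12b_k\,\mathrm{Kiss}(S_N)\ge g\,e^{(1/4-o(1))\ell}\ge g^{1+\frac1{3+4\varepsilon}-o(1)}\ge g^{4/3-\varepsilon}.$$

*Growth.* Let $v$ be the vertex in layer $0$, and let $c$ be the constant of Proposition 8. If $1\le R\le ck^2$, put $j=\max(k_0,\lceil\sqrt{R/c}\,\rceil)\le k$. Then $R\le J_j$, so the ball $B_R(v)$ lies in $Y_j$. Hence
$$|B_R(v)|\le Cj2^j\le e^{C\sqrt R}.$$
If $R>ck^2$, then $|B_R(v)|\le2g\le e^{C\ell}\le e^{C\sqrt R/\varepsilon}$. ∎

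## References

[AGM] T. Aougab, J. Gaster, N. Miller, *Systolic pants decompositions with polynomial growth*, arXiv:2610.37551.

[AST] N. Alon, P. Seymour, R. Thomas, *A separator theorem for nonplanar graphs*, J. Amer. Math. Soc. 3 (1990).

[BPS] F. Balacheff, H. Parlier, S. Sabourau, *Short loop decompositions of surfaces and the geometry of Jacobians*, Geom. Funct. Anal. 22 (2012).

[BoS] B. Bollobás, E. Szemerédi, *Girth of sparse graphs*, J. Graph Theory 39 (2002).

[BuS] P. Buser, P. Sarnak, *On the period matrix of a Riemann surface of large genus*, Invent. Math. 117 (1994).

[Ca] Y. Cai, *A note on surfaces with large systoles*, arXiv:2608.26660.

[El] N. Elkies, *Shimura curve computations*, in Algorithmic Number Theory (ANTS-III), Lecture Notes in Comput. Sci. 1423, 1998.

[KS] M. Katz, S. Sabourau, *Entropy of systolically extremal surfaces and asymptotic bounds*, Ergodic Theory Dynam. Systems 25 (2005).

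[Pa] H. Parlier, *Kissing numbers for surfaces*, J. Topol. 6 (2013).

[Pe] B. Petri, *Hyperbolic surfaces with long systoles that form a pants decomposition*, Proc. Amer. Math. Soc. 146 (2018); arXiv:1609.00632.

[Sc] P. Schmutz Schaller, *Extremal Riemann surfaces with a large number of systoles*, Contemp. Math. 201 (1997).

[Si] C. L. Siegel, *Über die Classenzahl quadratischer Zahlkörper*, Acta Arith. 1 (1935).

[Vo] J. Voight, *Quaternion Algebras*, Graduate Texts in Mathematics 288, Springer, 2021.

[X] *Systole and kissing number of closed hyperbolic surfaces*, preprint, arXiv:2611.24824.
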